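\documentclass[reqno,oneside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exmp}[prop]{Example}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Split}{{\sf Split}}
\newcommand{\HC}{{\sf HC}}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Rr}{\mathcal R}
\newcommand{\g}{\mathfrak g}

\title[Partial Representations and Bimodules]{Partial Representations of Pointed Hopf Algebras and Harish-Chandra Bimodules}
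\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The partial representations of any Hopf algebra $H$ generated by skew-primitive elements and a finite group of group-likes are described: every factor of $H_{par}$ corresponds to a category of equivariant bimodules. For quantum groups this leads to bimodules over Kashiwara's algebra of $q$-bosons. Dually, the partial comodules of a connected algebraic supergroup are shown to be the direct sums of an ordinary representation and a Harish-Chandra bimodule. It follows that the Weyl algebra is a simple partial comodule over a cosemisimple Hopf algebra, so that cosemisimplicity implies neither the fundamental theorem nor complete reducibility for partial comodules. We also prove that a finite dimensional complex pointed Hopf algebra with abelian group has a finite dimensional $H_{par}$ only if it is a group algebra.
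\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

For a finite group $G$, partial representation theory reduces to ordinary representation theory. Dokuchaev, Exel and Piccione \cite{DEP} showed that the partial group algebra is a product of matrix algebras over group algebras $kL$, where $L$ runs through the stabilizers of subsets of $G$. A partial representation is thus assembled from subsets of the group and representations of its subgroups.

Partial actions of a Hopf algebra $H$ were defined by Caenepeel and Janssen \cite{CJ}. The corresponding partial representations are the modules over a Hopf algebroid $H_{par}$ \cite{ABV}. Batista and Vercruysse \cite{BV} worked out the dualities between partial actions and coactions, with the aim of understanding partial symmetries of algebraic and noncommutative spaces, and this led to the theory of partial comodules \cite{ABCQV,BHV}.

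Few of these categories are known once one leaves groups behind. Connected Hopf algebras have only global partial modules, and certain smash products can be reduced to the group case \cite{FHA}. Connected algebraic groups have only global partial comodules \cite{BHV}. On the other hand, $H_{par}$ is infinite dimensional for Sweedler's four dimensional Hopf algebra \cite{ABV,ABV2}, whose partial comodules need not be sums of finite dimensional ones \cite{ABCQV}. Families of partial actions of Taft and Nichols Hopf algebras were found in \cite{FMS}. The work closest to ours is \cite{AAB}. There, $H_{par}$ is decomposed into matrix algebras for a pointed Hopf algebra with finitely many group-likes, and the factors are computed for two Hopf algebras of rank one. Our purpose is to identify the factors in general. The answer explains Sweedler's example: a skew-primitive element whose group-like does not stabilize the subset breaks into a left and a right multiplication, so that {\em bimodules} appear next to subsets and subgroups.

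This is proved in Section~\ref{se:structure}, over any field, for every Hopf algebra generated by skew-primitives and a finite group $G$ of group-likes. To each subgroup $L$ we attach a category of equivariant bimodules, which takes the place of the category of $kL$-modules (Theorem~\ref{th:structure}).

The trivial subgroup, which is the stabilizer of almost all subsets of a large group, is studied in Section~\ref{se:total}. If no generator is primitive, its factor has the form
\[
A\ot_ZA^{op},
\]
where $Z$ is central in $A$ and $A\#kG$ is an $H$-cleft extension of $Z$ (Theorem~\ref{th:total}). For the quantum groups $U_q(\g)$ and $u_q(\g)$ we obtain bimodules over Kashiwara's algebra of $q$-bosons (Theorem~\ref{th:quantum}). Furthermore, it was conjectured in \cite{ABV2} that $H_{par}$ is finite dimensional for semisimple $H$. We prove the converse implication for all finite dimensional complex pointed Hopf algebras with abelian group (Theorem~\ref{th:finite}).

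In Section~\ref{se:super} we treat Lie superalgebras and pass to the dual side. The partial comodules of a connected algebraic supergroup turn out to be its representations together with a category of Harish-Chandra bimodules (Theorem~\ref{th:comod}). For $OSp(1|2n)$ the Hopf algebra is cosemisimple, and yet the Weyl algebra is a simple partial comodule (Theorem~\ref{th:osp}). The fundamental theorem for partial comodules, conjectured in \cite{BHV} for finite dimensional cosemisimple Hopf algebras, therefore fails in infinite dimension.

Section~\ref{se:conclusions} collects the results and indicates what is left open.

\section{Preliminaries: Partial modules and their dilations}

\subsection{Partial modules and partial comodules}\label{se:partial}

We work over a field $k$, and all antipodes are bijective. A {\em partial module} over a Hopf algebra $H$ is a vector space $M$ with a linear map $\pi:H\to\End(M)$ such that, for all $h,h'\in H$,
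\begin{enumerate}
\item[(PR1)] $\pi(1)=1$;
\item[(PR2)] $\pi(h')\pi(h_{(1)})\pi(S(h_{(2)}))=\pi(h'h_{(1)})\pi(S(h_{(2)}))$;
\item[(PR3)] $\pi(h_{(1)})\pi(S(h_{(2)}))\pi(h')=\pi(h_{(1)})\pi(S(h_{(2)})h')$.
\end{enumerate}
The two further axioms used in \cite{ABV,BV} follow from these \cite[Lemma 2.11]{ABCQV}. The algebra $H_{par}$ is the quotient of the tensor algebra $T(H)$ by these relations.

A {\em partial comodule} over a Hopf algebra $O$ is a space $M$ with a linear map $M\to M\ot O$ satisfying the transposes of (PR1)--(PR3) \cite{ABCQV}. One calls $O$ {\em regular} if each partial comodule is the sum of its finite dimensional partial subcomodules.

Suppose that $O$ is a Hopf subalgebra of the finite dual $H^\circ$. Say that a partial $H$-module is {\em $O$-rational} if every map $h\mapsto\pi(h)m$ is given by an element of $M\ot O$. Since $H$ separates $O$, the axioms for partial comodules and their morphisms can be tested by evaluation on $H$. Hence the partial $O$-comodules form the full subcategory of $O$-rational partial $H$-modules. This is the duality of \cite{BV,ABCQV}.

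\subsection{Dilations}

If $N$ is an $H$-module, then $\End(N)$ is an $H$-module algebra under $\ad(h)b=h_{(1)}bS(h_{(2)})$.

\begin{defi}
A {\em dilation} is an $H$-module $N$ with a linear projection $e$ such that $e$ commutes with all $\ad(h)e$, the subspace $eN$ generates $N$, and $\ker e$ contains no nonzero submodule. Morphisms are $H$-linear maps commuting with the projections.
\end{defi}

\begin{prop}[\cite{ABV2}]\label{pr:dilation}
Sending $(N,e)$ to $eN$ with $\pi(h)=eh|_{eN}$ is an equivalence from dilations to partial $H$-modules.
\end{prop}

\begin{proof}
It is shown in \cite[Sections 3 and 4]{ABV2} that $eN$ is a partial module and that every partial module is of this form. Let us recall why the functor is fully faithful. The map $n\mapsto(h\mapsto ehn)$ embeds $N$ in $\Hom(H,eN)$, on which $H$ acts by right translation. Its image is the submodule generated by the maps $\pi(-)m$, and $e$ becomes $f\mapsto\pi(-)f(1)$. So a morphism of partial modules extends to the dilations by composition. The extension is unique because $eN$ generates $N$.
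\end{proof}

\subsection{Pointed Hopf algebras}\label{se:pointed}

Let $G$ be a group and $V=\bigoplus_{g\in G}V_g$ a Yetter-Drinfeld module, that is, a graded $kG$-module with $h\cdot V_g=V_{hgh^{-1}}$. Then $\Ff=T(V)\#kG$ is a pointed Hopf algebra, with
\[
hvh^{-1}=h\cdot v,\qquad\Delta(v)=v\ot1+g\ot v,\qquad S(v)=-g^{-1}v
\]
for $h\in G$ and $v\in V_g$. For such $v$ we put $\bar v=g^{-1}vg\in V_g$. Unless stated otherwise,
\[
H=\Ff/I,
\]
where $I$ is a Hopf ideal and the quotient map $\varphi$ is injective on $G$. Every Hopf algebra generated by group-likes and skew-primitives has this form: take for $V_g$ the space of all $x$ with $\Delta(x)=x\ot1+g\ot x$. For operators on an $\Ff$-module we have
\begin{equation}\label{eq:ad}
\ad(v)b=vb-gbg^{-1}v\qquad(v\in V_g).
\end{equation}

\section{Partial modules over pointed Hopf algebras}\label{se:structure}

\subsection{Split modules}

We begin by expressing the decomposition of \cite{DEP,AAB} in terms of dilations.

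\begin{lemma}\label{le:idem}
Let $N$ be an $\Ff$-module, $v\in V_g$, and $p$ a projection of $N$ commuting with $\ad(v)p$. Put $p'=gpg^{-1}$.
\begin{enumerate}[(i)]
\item If $p'=p$, then $vp=pv$.
\item If $pp'=0$, then $vp=pvp+p'vp$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:ad}, the hypothesis reads $vp-p'vp=pvp-pp'v$, which gives (ii). If $p'=p$, multiplying on the right by $p$ gives $vp=pvp$. The same identity then gives $pv=pvp$.
\end{proof}

\begin{defi}
Let $L$ be a subgroup of $G$. A module $N$ over $\Ff$ or $H$ is {\em $L$-split} if it is equipped with a decomposition $N=\bigoplus_{c\in G/L}N_c$, with projections $p_c$, such that $gN_c=N_{gc}$ for $g\in G$ and all operators $\ad(f)p_c$, $f\in\Ff$, preserve every summand. The $L$-split $H$-modules and the graded $H$-linear maps form a category $\Split(L)$.
\end{defi}

We call a partial module {\em totally partial} if $\pi(g)=0$ for all $g\in G\setminus\{1\}$. When $G$ is finite, let $\mathcal X$ be a set of representatives of the nonempty subsets of $G$ modulo left translation. For $X\in\mathcal X$ put
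\[
L_X=\{g\in G\mid gX=X\},\qquad n_X=|X|/|L_X|.
\]

\begin{prop}\label{pr:split}
\begin{enumerate}[(i)]
\item If $G$ is finite, the category of partial $H$-modules is equivalent to $\prod_{X\in\mathcal X}\Split(L_X)$. An object $N$ of the factor $X$ corresponds to the sum of the $n_X$ spaces $N_{gL_X}$ with $1\in gX$.
\item For any $G$, the functor $N\mapsto N_1$ is an equivalence from $\Split(1)$ to the totally partial $H$-modules.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(N,e)$ be a dilation and $B\subseteq\End(N)$ the $H$-module subalgebra generated by $e$. Then $e$ is central in $B$, and so is every $e_g=geg^{-1}$.

\underline{(i)}. For $X\subseteq G$ put $E_X=\prod_{g\in X}e_g\prod_{g\notin X}(1-e_g)$. These are orthogonal central idempotents of $B$ with sum $1$. Moreover $gE_Xg^{-1}=E_{gX}$ and $e=\sum_{X\ni1}E_X$. By Lemma~\ref{le:idem}(i), the sum of the $E_X$ over an orbit is $H$-linear. In particular $E_\emptyset N$ is a submodule of $\ker e$, hence zero. So $N$ is a direct sum of submodules indexed by $\mathcal X$, and the submodule for $X$ is $L_X$-split, with $p_{gL_X}=E_{gX}$.

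Conversely, take an $L_X$-split module for each $X\in\mathcal X$. On their direct sum, let $e$ be the sum of all projections $p_{gL_X}$ with $1\in gX$. It commutes with all $\ad(h)e$. Since $e_h$ is the sum of the $p_{gL_X}$ with $h\in gX$, we recover $p_{gL_X}$ as $E_{gX}$. Each summand lies in the image of some $e_h$. Hence the image of $e$ generates the module, and $\ker e$ contains no nonzero $G$-stable subspace. The two constructions are functorial and mutually inverse.

\underline{(ii)}. The partial module $eN$ is totally partial exactly when the $e_g$ are orthogonal. In that case $\bigoplus_ge_gN$ is a submodule by Lemma~\ref{le:idem}. It contains $eN$, so it equals $N$, which is therefore split. Conversely, $(N,p_1)$ is a dilation for every $N$ in $\Split(1)$.
\end{proof}

\subsection{The split module associated to an equivariant bimodule}

Fix a subgroup $L$ and put
\[
V'=\bigoplus_{g\notin L}V_g,\qquad V''=\bigoplus_{g\in L}V_g,\qquad
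\Kk=T(V'')\#kL,\qquad D=T(\Kk\ot_{kL}V').
\]
Thus $\Kk$ is a Hopf subalgebra of $\Ff$, and $D$ is the free $\Kk$-module algebra on the $kL$-module $V'$. The subalgebra $\Ff_L=T(V)\#kL$ of $\Ff$ is generated by $\Kk$ and $V'$ subject only to $lvl^{-1}=l\cdot v$ for $l\in L$. Hence $t\ot v\mapsto t_{(1)}vS(t_{(2)})$ induces an isomorphism $D\#\Kk\cong\Ff_L$, which we treat as an identification.

An {\em equivariant bimodule} is a $D$-bimodule $Y$ with a $\Kk$-action such that
\[
t\cdot(aya')=(t_{(1)}\cdot a)(t_{(2)}\cdot y)(t_{(3)}\cdot a').
\]
The usual smash product formulas make $Y\#\Kk$ an $\Ff_L$-bimodule, which contains $Y$ and in which $t_{(1)}yS(t_{(2)})=t\cdot y$. Consider the $\Ff$-bimodule
\[
\widetilde Y=\Ff\ot_{\Ff_L}(Y\#\Kk)\ot_{\Ff_L}\Ff=\bigoplus_{gL,\,hL}g(Y\#\Kk)h^{-1},
\]
with the adjoint action $f\tr n=f_{(1)}nS(f_{(2)})$. For $y\in Y$ and $v\in V_g$ we find
\begin{equation}\label{eq:action}
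v\tr y=\begin{cases}v\cdot y&\text{if }g\in L,\\ vy-g(y\bar v)g^{-1}&\text{if }g\notin L.\end{cases}
\end{equation}
Since $V$ is stable under conjugation by $G$, it follows that
\[
N(Y)=\bigoplus_{hL\in G/L}hYh^{-1}
\]
is an $\Ff$-submodule of $(\widetilde Y,\tr)$.

\begin{lemma}\label{le:NY}
The $\Ff$-module $N(Y)$ is $L$-split.
\end{lemma}

\begin{proof}
Let $\Rr$ be the algebra of those operators $b$ on $N(Y)$ which act on each $hYh^{-1}$ as left multiplication by some $b_h\in hDh^{-1}$. It contains the projections $p_c$ and preserves all summands. So it suffices to show that $\Rr$ is stable under $\ad(\Ff)$.

Stability under $G$ is clear. After conjugating by $G$, it remains to check that for $v\in V_g$ and $b\in\Rr$ the operator $\ad(v)b$ acts on $Y$ as left multiplication by an element of $D$. If $g\in L$, equivariance gives
\[
(\ad(v)b)y=v\cdot(b_1y)-(g\cdot b_1)(v\cdot y)=(v\cdot b_1)y.
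\]
If $g\notin L$, then $\ad(g)b$ acts on $Y$ by $b'=gb_{g^{-1}}g^{-1}\in D$ and on $gYg^{-1}$ by $gb_1g^{-1}$. By \eqref{eq:ad} and \eqref{eq:action},
\[
(\ad(v)b)y=vb_1y-g(b_1y\bar v)g^{-1}-b'vy+g(b_1y\bar v)g^{-1}=(vb_1-b'v)y.\qedhere
\]
\end{proof}

The main point is that there are no other split modules.

\begin{lemma}\label{le:converse}
The functor $Y\mapsto N(Y)$ is an equivalence from equivariant bimodules to $L$-split $\Ff$-modules.
\end{lemma}

\begin{proof}
Let $N$ be $L$-split, and put $Y=N_L$ and $p=p_L$. By Lemma~\ref{le:idem}(i), $\Kk$ commutes with $p$, so it acts on $Y$. For $v\in V_g$ with $g\notin L$, define operators on $Y$ by
\[
\lambda(v)=pvp,\qquad\rho(v)=-pvg^{-1}p.
\]
Then $\rho(\bar v)=-pg^{-1}vp$, and Lemma~\ref{le:idem}(ii) says that $v$ acts on $y\in Y\subseteq N$ by
\begin{equation}\label{eq:lr}
y\mapsto\lambda(v)y-g\rho(\bar v)y.
\end{equation}
The algebra $\End(Y)$ is a $\Kk$-module algebra under $\ad$, and $\End(Y)^{op}$ is one under $t*\theta=t_{(2)}\theta S^{-1}(t_{(1)})$. Being $L$-equivariant, $\lambda$ and $\rho$ extend to morphisms of $\Kk$-module algebras
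\[
\lambda:D\to\End(Y),\qquad\rho:D\to\End(Y)^{op}.
\]
These are a left and a right action of $D$, each compatible with $\Kk$. We have to show that they commute.

Let $B\subseteq\End(N)$ be the $\Ff$-module subalgebra generated by $p$. It preserves all summands, so we may view $B_0=pB$ as a subalgebra of $\End(Y)$. It is stable under $\ad(\Kk)$ and contains $\lambda(v)=p\,(\ad(v)p)\,p$ for $v\in V'$. Hence $\lambda(D)\subseteq B_0$.

Take $b\in B_0$ and $v\in V_g$ with $g\notin L$. The operator $\ad(v)b$ preserves $Y$, and $pg^{-1}$ vanishes on $Y$. Therefore
\[
0=pg^{-1}(\ad(v)b)p=pg^{-1}vb-bg^{-1}vp=-\rho(\bar v)b+b\rho(\bar v).
\]
So $\rho(V')$ lies in the commutant of $B_0$. This commutant is stable under $*$. Indeed, if $\theta$ commutes with $B_0$, then for $b\in B_0$ and $t\in\Kk$,
\begin{align*}
b(t*\theta)&=t_{(3)}\big(\ad(S^{-1}(t_{(2)}))b\big)\theta S^{-1}(t_{(1)})\\
&=t_{(3)}\theta\big(\ad(S^{-1}(t_{(2)}))b\big)S^{-1}(t_{(1)})=(t*\theta)b.
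\end{align*}
Thus $\rho(D)$ commutes with $B_0$, and $Y$ is an equivariant bimodule.

Comparing \eqref{eq:action} with \eqref{eq:lr}, we see that $hyh^{-1}\mapsto hy$ is a natural isomorphism $N(Y)\to N$ of split modules. The same formulas show that our construction, applied to a module $N(Y)$, returns the original structure of $Y$.
\end{proof}

\subsection{The structure of $H_{par}$}

\begin{defi}
Let $\Cc_L$ be the category of equivariant bimodules $Y$ with $I\tr Y=0$.
\end{defi}

If a subspace of $\Ff$ is stable under conjugation by $G$ and annihilates $Y$, then it annihilates $N(Y)=kG\tr Y$. So $Y$ lies in $\Cc_L$ if and only if $N(Y)$ is an $H$-module. Moreover, it suffices to impose $r\tr Y=0$ for $r$ in any $G$-stable space of defining relations of $H$.

Equivariant bimodules are the modules over an algebra generated by $\Kk$ and the left and right multiplications by $D$. Choose representatives $h$ for $G/L$. Repeated use of \eqref{eq:action} gives $r\tr y=\sum_hh(\theta_{r,h}y)h^{-1}$, where the $\theta_{r,h}$ are elements of this algebra that do not depend on $Y$. Let $\Lambda_L$ be the quotient by the $\theta_{r,h}$, for $r$ a defining relation. Then $\Cc_L$ is the category of $\Lambda_L$-modules.

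\begin{thm}\label{th:structure}
Let $H$ be as in Section~\ref{se:pointed}. The category of totally partial $H$-modules is equivalent to $\Cc_1$. If $G$ is finite, the category of all partial $H$-modules is equivalent to $\prod_{X\in\mathcal X}\Cc_{L_X}$, and
\[
H_{par}\cong\prod_{X\in\mathcal X}M_{n_X}(\Lambda_{L_X}).
\]
\end{thm}

\begin{proof}
Lemma~\ref{le:converse} restricts to an equivalence $\Cc_L\simeq\Split(L)$, so the equivalences follow from Proposition~\ref{pr:split}. The forgetful functor on partial modules becomes $(Y_X)\mapsto\bigoplus_XY_X^{\oplus n_X}$. Taking endomorphism algebras of these two functors gives the isomorphism.
\end{proof}

For $V=0$ we have $\Lambda_L=kL$, which is the theorem of \cite{DEP}. In general $\Lambda_G=H$. The construction also yields partial actions on algebras.

\begin{prop}\label{pr:algebra}
Let $G$ be finite, and let $Q$ be a quotient $\Kk$-module algebra of $D$ which belongs to $\Cc_L$. Then $N(Q)=\prod_{hL}hQh^{-1}$, with the componentwise product, is an $H$-module algebra.
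\end{prop}

\begin{proof}
The unit $\mathbf1$ of $N(Q)$ is $G$-invariant. For $v\in V_g$, the component of $v\tr\mathbf1$ in $Q$ is $v\cdot1=0$ if $g\in L$, and $v1-1v=0$ otherwise. By conjugation all components vanish, so $\mathbf1$ is $\Ff$-invariant. Let $\Rr$ be the $\Ff$-module algebra from the proof of Lemma~\ref{le:NY}. Then $b\mapsto b(\mathbf1)$ is an $\Ff$-linear algebra isomorphism $\Rr\to N(Q)$.
\end{proof}

\section{Totally partial modules}\label{se:total}

In this section $L=1$, and we assume that $V_1=0$. In characteristic zero this is no restriction for finite dimensional $H$, which has no nonzero primitives. Now $\Kk=k$ and $D=T(V)$, and $\widetilde Y=\bigoplus_{g,h\in G}gYh$.

\subsection{The cleft extension associated to totally partial modules}

The map $\delta=(\varphi\ot\mathrm{id})\Delta$ makes $\Ff$ a left $H$-comodule algebra, with $T(V)$ as a subcomodule algebra. Put
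\[
W_g=\{a\in T(V)\mid\delta(a)=g\ot a\},\qquad A=T(V)/\langle W_g\mid g\neq1\rangle,
\]
and let $Z$ be the image of $W_1$ in $A$. Since $hW_gh^{-1}=W_{hgh^{-1}}$, the group $G$ acts on $A$, and $A\#kG$ is a quotient comodule algebra of $\Ff$. We allow $A$ to be zero.

\begin{thm}\label{th:total}
The subalgebra $Z$ is central in $A$, and
\[
\Lambda_1\cong A\ot_ZA^{op}.
\]
Moreover, $A\#kG$ is an $H$-cleft extension of $Z$. If $H$ is finite dimensional, then $A$ is a projective $Z$-module of constant rank $\dim H/|G|$.
\end{thm}

\begin{proof}
For $a\in W_1$ and $v\in V_g$ we have $\delta(av-va)=g\ot(av-va)$. As $V_1=0$, this shows that $Z$ is central.

The algebra of coinvariants of $\Ff$ is $R=\bigoplus_gW_gg^{-1}$, and $\Delta(R)\subseteq R\ot\Ff$. By a theorem of Masuoka \cite[Theorem 1.3]{Mas}, a pointed Hopf algebra is an injective comodule over each of its quotient Hopf algebras. Hence the inclusion $kG\to\Ff$ extends to a colinear map $\gamma:H\to\Ff$. This map is convolution invertible, because it is so on the coradical $kG$ \cite[Lemma 5.2.10]{Mon}. Thus $\Ff$ is cleft, and
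\[
H\ot R\to\Ff,\qquad h\ot z\mapsto\gamma(h)z
\]
is bijective \cite[Section 7.2]{Mon}. The map $\varphi\gamma:h\mapsto h_{(1)}\epsilon\gamma(h_{(2)})$ is bijective too, and $R^+=R\cap\ker\epsilon$ lies in $I$. It follows that $I=\Ff R^+$.

Let $Y$ be a $T(V)$-bimodule and $y\in Y$. We claim that $I\tr y=0$ if and only if $y$ commutes with $R$ in $\widetilde Y$. If it commutes, then $z\tr y=yz_{(1)}S(z_{(2)})=\epsilon(z)y$ for $z\in R$, so $\Ff R^+$ annihilates $y$. If $I\tr y=0$, then $zy=(z_{(1)}\tr y)z_{(2)}=yz$, since $\Delta(z)\in1\ot z+I\ot\Ff$.

For $a\in W_g$ we have $ag^{-1}y=g^{-1}(gag^{-1})y\in g^{-1}Y$ and $yag^{-1}\in Yg^{-1}$. If $g\neq1$, these are different summands of $\widetilde Y$. Therefore $Y$ commutes with $R$ if and only if $W_gY=YW_g=0$ for $g\neq1$ and $Y$ commutes with $W_1$. This says that $Y$ is a module over $A\ot_ZA^{op}$.

Composing $\gamma$ with the quotient map shows that $A\#kG$ is cleft. Hence it is isomorphic to $H\ot Z'$, where $Z'\supseteq Z$ is its algebra of coinvariants. It is already spanned by the image of $\gamma(H)R$, and the image of $R$ is $Z$. So $Z'=Z$. Finally, as a right $Z$-module $A\#kG=\bigoplus_ggA$ is a sum of $|G|$ copies of $A$, which gives the last assertion.
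\end{proof}

\begin{remark}
Specializing $A\#kG$ at a $G$-invariant character of $Z$ gives a cleft object, and hence a cocycle deformation of $H$. Cleft objects obtained as quotients of $T(V)\#kG$ are the basic tool of the lifting method in \cite{AAGMV}, and $A\#kG$ resembles the generic Galois extensions of \cite{AK}. Theorem~\ref{th:total} thus places deformation parameters of $H$ in the centre of $\Lambda_1$.
\end{remark}

In examples it is easier to use the defining relations directly.

\begin{lemma}\label{le:relation}
Let $r\in T(V)$ satisfy $\Delta(r)=r\ot1+g\ot r$, let $c\in k$, and let $Y$ be a $T(V)$-bimodule. If $g\neq1$, then $(r-c(1-g))\tr Y=0$ if and only if $(r-c)Y=0=Y(g^{-1}rg-c)$. If $g=1$, then $r\tr Y=0$ if and only if $r$ commutes with $Y$.
\end{lemma}

\begin{proof}
We have $(r-c(1-g))\tr y=(r-c)y-g\,y(g^{-1}rg-c)\,g^{-1}$.
\end{proof}

\begin{exmp}\label{ex:taft}
Let $G$ be a finite abelian group with a character $\chi$ and an element $g$, such that $g$ and $\chi(g)$ both have order $n>1$. Let $V=V_g=kx$, with $G$ acting by $\chi$, and $H=k[x]/(x^n)\#kG$. The relation $x^n$ is primitive in $\Ff$, so
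\[
\Lambda_1\cong k[s,t]/(s^n-t^n).
\]
This covers all Taft algebras. For Sweedler's algebra we recover the two commuting matrices with equal squares found in \cite{ABV2}.
\end{exmp}

\subsection{Quantum groups}

Let $k=\mathbb C$, and let $\g$ be a simple Lie algebra with root system $\Phi$, simple roots $\alpha_i$ and Cartan matrix $(a_{ij})$. Suppose that $q\in\mathbb C^\times$ is either not a root of unity, or has odd order $\ell>3$, prime to $3$ in type $G_2$. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$. Let $U_q(\g)$ be given by the usual generators $E_i,F_i,K_i^{\pm1}$ and relations, with
\[
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad\Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i.
\]
The elements $a_i=E_i$ and $b_i=(q_i^{-1}-q_i)F_iK_i$ are skew-primitive of degree $K_i$, and
\begin{equation}\label{eq:cross}
a_ib_j-q^{-(\alpha_i,\alpha_j)}b_ja_i=\delta_{ij}(1-K_iK_j).
\end{equation}
The subalgebras $U^+$ and $U^-$ generated by the $a_i$ and by the $b_i$, respectively, are presented by the quantum Serre relations. Kashiwara's algebra of {\em $q$-bosons} $B_q$ \cite{Kas} has generators $a_i,b_i$, subject to both sets of Serre relations and
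\[
a_ib_j-q^{-(\alpha_i,\alpha_j)}b_ja_i=\delta_{ij}.
\]

At a root of unity we use the following facts from \cite{DK,DKP}. The elements $E_\beta^\ell$ and $F_\beta^\ell K_\beta^\ell$, for $\beta$ a positive root, are central in $U_q(\g)$. They generate polynomial algebras $Z^\pm\subseteq U^\pm$, over which $U^\pm$ is free of rank $\ell^{|\Phi|/2}$. Modulo the relations $K_i^\ell=1$, each of $Z^\pm$ is a Hopf subalgebra. The small quantum group $u_q(\g)$ is the further quotient by their augmentation ideals.

\begin{lemma}
Multiplication $U^+\ot U^-\to B_q$ is bijective. At a root of unity, $Z_q=Z^+Z^-$ is a central polynomial subalgebra of $B_q$ in $|\Phi|$ variables, over which $B_q$ is free of rank $\ell^{|\Phi|}$.
\end{lemma}

\begin{proof}
The map is clearly onto. Let $U'\subseteq U_q(\g)$ be generated by the $a_i$, $b_i$ and $K_i^2$. By \eqref{eq:cross} and the triangular decomposition, $U'$ is the tensor product of $U^+$, $U^-$ and the polynomial ring in the $K_i^2$. The $K_i^2$ are normal elements, so $U'/\langle K_i^2\rangle\cong U^+\ot U^-$. This quotient satisfies the relations of $B_q$, and therefore equals $B_q$. The second statement follows from the corresponding facts in $U_q(\g)$.
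\end{proof}

\begin{thm}\label{th:quantum}
\begin{enumerate}[(i)]
\item The category of totally partial $U_q(\g)$-modules is equivalent to the category of $B_q$-bimodules.
\item For $H=u_q(\g)$ we have $\Lambda_1\cong B_q\ot_{Z_q}B_q^{op}$. In particular, $u_q(\g)_{par}$ has a direct factor which is free of rank $\ell^{2|\Phi|}$ over a central polynomial ring in $|\Phi|$ variables.
\end{enumerate}
\end{thm}

\begin{proof}
\underline{(i)}. Let $G$ be generated by the $K_i$, and let $V$ have basis $\{a_i,b_i\}$. The ideal $I$ is generated by the Serre elements and the relations \eqref{eq:cross}, all of which are eigenvectors for $G$. The Serre elements and the left hand sides of \eqref{eq:cross} are skew-primitive in $\Ff$. Their degrees $K_i^{1-a_{ij}}K_j$ and $K_iK_j$ are different from $1$, and for $i=j$ the left hand side of \eqref{eq:cross} is $G$-invariant. By Lemma~\ref{le:relation}, a $T(V)$-bimodule lies in $\Cc_1$ exactly when the relations of $B_q$ hold on both sides.

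\underline{(ii)}. These degrees are still different from $1$ when $K_i^\ell=1$, so the same relations say that $Y$ is a $B_q$-bimodule. Then $\widetilde Y$ is a bimodule over each of the Hopf algebras $U^\pm\#kG$, which act on $N(Y)$ by the adjoint action. The remaining relations say that their Hopf subalgebras $Z^\pm$ act trivially on $Y$. Since $z\tr y=z_{(1)}yS(z_{(2)})$ and $zy=(z_{(1)}\tr y)z_{(2)}$, this means that $Z^\pm$ commute with $Y$.
\end{proof}

\begin{exmp}
If $\ell$ is prime, every nonempty proper subset of $\mathbb Z/\ell$ has trivial stabilizer. Hence
\[
u_q(\mathfrak{sl}_2)_{par}\cong u_q(\mathfrak{sl}_2)\times\prod_{n=1}^{\ell-1}M_n\big(B_q\ot_{Z_q}B_q^{op}\big)^{\binom{\ell}{n}/\ell},
\]
where $B_q=\mathbb C\langle a,b\rangle/(ab-q^{-2}ba-1)$ and $Z_q=\mathbb C[a^\ell,b^\ell]$.
\end{exmp}

\subsection{A finiteness criterion}

\begin{lemma}\label{le:cocycle}
Let $H$ be any Hopf algebra and $H^\sigma$ a $2$-cocycle deformation of $H$. Then $(H^\sigma)_{par}$ and $H_{par}$ have the same dimension.
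\end{lemma}

\begin{proof}
View $H$ as an algebra in the monoidal category of $H$-bicomodules. The space $C=\{h_{(1)}\ot S(h_{(2)})\mid h\in H\}$ is the sub-bicomodule of right coinvariants of $H\ot H$. By (PR1)--(PR3), $H_{par}$ is the quotient of $T(H)$ by the ideal generated by the images of three bicomodule maps, defined on $k$, $H\ot C$ and $C\ot H$. These maps are built only from the unit and the multiplication of $H$ and the inclusion of $C$.

The identity functor from $H$-bicomodules to $H^\sigma$-bicomodules is a monoidal equivalence, with structure maps
\[
m\ot n\mapsto\sigma(m_{(-1)},n_{(-1)})\,m_{(0)}\ot n_{(0)}\,\sigma^{-1}(m_{(1)},n_{(1)}).
\]
It sends the algebra $H$ to $H^\sigma$, and it preserves right coinvariants, direct sums and cokernels. Therefore it sends $H_{par}$ to $(H^\sigma)_{par}$.
\end{proof}

\begin{thm}\label{th:finite}
Let $k$ be algebraically closed of characteristic zero, and let $H$ be a finite dimensional pointed Hopf algebra whose group $G$ of group-likes is abelian. Then $H_{par}$ is finite dimensional if and only if $H=kG$.
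\end{thm}

\begin{proof}
The algebra $(kG)_{par}$ is finite dimensional by Theorem~\ref{th:structure}. Suppose that $H\neq kG$. By the theorems of Angiono \cite{Ang} and of Angiono and Garc\'ia Iglesias \cite{AG}, $H$ is a cocycle deformation of $\mathfrak B(V)\#kG$, where $\mathfrak B(V)$ is the Nichols algebra of a nonzero Yetter-Drinfeld module. By Lemma~\ref{le:cocycle} we may assume that $H=\mathfrak B(V)\#kG$.

Choose a one dimensional direct summand $kx\subseteq V_g$ of $V$, with character $\chi$. Since $\mathfrak B(V)$ is finite dimensional, $\chi(g)$ has order $n>1$. There is a surjection of Hopf algebras
\[
H\to\overline H=k[x]/(x^n)\#k(G/\langle g^n\rangle),
\]
and hence a surjection $H_{par}\to\overline H_{par}$. The target is infinite dimensional by Example~\ref{ex:taft}.
\end{proof}

\section{Partial representations of supergroups}\label{se:super}

From now on $k$ is algebraically closed of characteristic zero.

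\subsection{Partial modules over Lie superalgebras}

Let $\g=\g_0\oplus\g_1$ be a finite dimensional Lie superalgebra. Let $G$ be a finite group acting on $\g$, with a central element $u$ of order two which acts as the parity automorphism. We consider $H=U(\g)\#kG$. This is the case $V=\g$ of Section~\ref{se:pointed}, with $\g_0$ in degree $1\in G$ and $\g_1$ in degree $u$.

Let $\widehat\g$ be the Lie superalgebra generated by the odd space $\g_1$, subject to the relations that each triple bracket $[[x,x'],x'']$ has the same value in $\g_1$ as it has in $\g$. Its odd part is $\g_1$, and its even part $\widehat\g_0$ is a quotient of $S^2\g_1$. The natural map $\beta:\widehat\g\to\g$ is bijective on odd parts, so its kernel is central. Both $\g_0$ and $G$ act on $\widehat\g$, and for $\eta\in\widehat\g_0$ the element $\beta(\eta)$ acts as $[\eta,-]$.

\begin{defi}
Let $L$ be a subgroup with $u\notin L$. We denote by $\HC_L$ the category of $U(\g_0)\#kL$-equivariant $U(\widehat\g)$-bimodules $Y$ such that
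\begin{equation}\label{eq:HC}
\beta(\eta)\cdot y=\eta y-y\eta\qquad(\eta\in\widehat\g_0,\ y\in Y).
\end{equation}
No $\mathbb Z/2$-grading on $Y$ is required.
\end{defi}

\begin{thm}\label{th:super}
If $u\in L$, then $\Lambda_L=U(\g)\#kL$. If $u\notin L$, then $\Cc_L\cong\HC_L$. In particular, if $G=\langle u\rangle$ and $\beta$ is bijective, then
\[
H_{par}\cong H\times\big(U(\g)\ot U(\g)^{op}\big).
\]
\end{thm}

\begin{proof}
If $u\in L$, then $D=k$ and $\Kk=T(\g)\#kL$, and the first claim follows from \eqref{eq:action}.

Let $u\notin L$, so that $\Kk=T(\g_0)\#kL$ and $V'=\g_1$. Let $Y$ be an equivariant bimodule, and write $\lambda_x,\rho_x$ for left and right multiplication by $x\in\g_1$. As $\bar x=-x$, formula \eqref{eq:action} becomes
\[
x\tr y=\lambda_xy+u\tr(\rho_xy).
\]
We impose the three kinds of defining relations of $U(\g)$. The relations between even elements say that $Y$ is a $U(\g_0)\#kL$-module. Since $u$ commutes with $\xi\in\g_0$, the mixed relations say that
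\begin{equation}\label{eq:mixed}
[\xi,\lambda_x]=\lambda_{[\xi,x]},\qquad[\xi,\rho_x]=\rho_{[\xi,x]}.
\end{equation}
In other words, both actions of $D$ factor through its quotient module algebra $T(\g_1)$. For $x,x'\in\g_1$, the relation $xu=-ux$ gives
\[
xx'\tr y=(\lambda_x\lambda_{x'}-\rho_x\rho_{x'})y+u\tr\big((\rho_x\lambda_{x'}-\lambda_x\rho_{x'})y\big).
\]
The last term is antisymmetric in $x,x'$, because left and right multiplications commute. So the relations between odd elements say that
\begin{equation}\label{eq:odd}
[x,x']\cdot y=(xx'+x'x)y-y(xx'+x'x).
\end{equation}
Taking $\xi=[x,x']$ in \eqref{eq:mixed} and using \eqref{eq:odd}, we see that the element
\[
(xx'+x'x)x''-x''(xx'+x'x)-[[x,x'],x'']
\]
of $T(\g_1)$ annihilates $Y$ on both sides. Hence $Y$ is a $U(\widehat\g)$-bimodule, and \eqref{eq:odd} is condition \eqref{eq:HC}. Conversely, every object of $\HC_L$ satisfies all three kinds of relations.

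If $\beta$ is bijective, \eqref{eq:HC} defines a compatible $\g_0$-action on any $U(\g)$-bimodule. The last claim then follows from Theorem~\ref{th:structure}, with $\mathcal X=\{G,\{1\}\}$.
\end{proof}

For $G=\langle u\rangle$, the partial representation on an object $Y$ of $\HC_1$ satisfies
\[
\pi(u)=0,\qquad\pi(\xi)y=\xi\cdot y,\qquad\pi(x)y=xy,\qquad\pi(ux)y=yx,
\]
where $\xi\in U(\g_0)$ and $x\in\g_1$.

\begin{exmp}
If $\g_0=0$ and $G=\langle u\rangle$, then $H$ is the Nichols Hopf algebra of dimension $2^{\dim\g_1+1}$. Here $\widehat\g_0=S^2\g_1$, and $U(\widehat\g)$ is the generic Clifford algebra over the polynomial ring $P=U(\widehat\g_0)$. We obtain
\[
H_{par}\cong H\times\big(U(\widehat\g)\ot_PU(\widehat\g)^{op}\big).
\]
So the simple non-global partial modules are the simple bimodules over the Clifford algebras of the symmetric forms on $\g_1$. A form of even rank $r$ contributes one, of dimension $2^r$. A form of odd rank $r$ contributes four, of dimension $2^{r-1}$.
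\end{exmp}

\subsection{Partial comodules versus Harish-Chandra bimodules}

Let $\Gg$ be a connected affine algebraic supergroup, with even part $\Gg_0$ and Lie superalgebra $\g$, and let $H=U(\g)\#k\langle u\rangle$. Call a $\g_0$-module {\em integrable} if it comes from a rational $\Gg_0$-module. Equivalently, it is locally finite and its matrix coefficients lie in $\mathcal O(\Gg_0)\subseteq U(\g_0)^*$.

Let $O\subseteq H^\circ$ be the Hopf subalgebra spanned by the matrix coefficients of the finite dimensional $H$-modules that are integrable over $\g_0$. By the theory of Harish-Chandra pairs (see \cite{Mas2}), these modules are the finite dimensional representations of $\Gg$ on super vector spaces. Thus $O$ is the bosonization of $\mathcal O(\Gg)$.

A {\em Harish-Chandra bimodule} is an object of $\HC_1$ which is integrable over $\g_0$. We impose no finite generation, and write $\HC(\Gg)$ for their category.

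\begin{thm}\label{th:comod}
The category of partial $O$-comodules is equivalent to $\mathcal M^O\times\HC(\Gg)$, where $\mathcal M^O$ is the category of ordinary comodules. A pair $(M_0,Y)$ corresponds to a partial comodule on the vector space $M_0\oplus Y$.
\end{thm}

\begin{proof}
By Theorems~\ref{th:structure} and~\ref{th:super}, a partial $H$-module is a direct sum $M=M_0\oplus Y$ of an $H$-module and an object of $\HC_1$. In particular $\pi$ restricts to a representation of $U(\g_0)$. By Section~\ref{se:partial}, it suffices to show that $M$ is $O$-rational if and only if it is integrable over $\g_0$.

Elements of $O$ restrict on $U(\g_0)$ to elements of $\mathcal O(\Gg_0)$, so rationality implies integrability. Suppose that $M$ is integrable. Since $u$ commutes with $\g_0$, the dilation $N=M_0\oplus Y\oplus uYu^{-1}$ is integrable as well. By the Poincar\'e-Birkhoff-Witt theorem, $H$ is finitely generated as a right $U(\g_0)$-module. So each element of $N$ generates a finite dimensional $H$-submodule, which is integrable. Thus $N$ is an $O$-comodule. Composing its coaction with $e\ot\mathrm{id}$ gives a map $M\to M\ot O$ which represents $\pi$.
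\end{proof}

\begin{cor}
The Hopf algebra $O$ is regular if and only if $\g_1=0$.
\end{cor}

\begin{proof}
If $\g_1=0$, then $\HC(\Gg)$ is the category of rational $\Gg_0$-modules, so $O$ is regular. Let $\g_1\neq0$. Then $\widehat\g_0\neq0$, since it maps onto $[\g_1,\g_1]$ and equals $S^2\g_1$ when that bracket vanishes. Hence $U(\widehat\g)$ is infinite dimensional. It is integrable, being a quotient of $T(\g_1)$. So it is a Harish-Chandra bimodule, and its element $1$ lies in no finite dimensional subobject.
\end{proof}

\subsection{A cosemisimple example}

Let $\Gg=OSp(1|2n)$, with $n\geq1$. Then $\g_1$ is a symplectic space of dimension $2n$, with form $\omega$, and $\Gg_0=Sp(\g_1)$. The bracket $S^2\g_1\to\g_0$ is the isomorphism given by
\begin{equation}\label{eq:osp}
[[x,x'],x'']=2\omega(x',x'')x+2\omega(x,x'')x'.
\end{equation}
In particular $\beta$ is bijective. Consider the Weyl algebra
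\[
\mathbb A_n=T(\g_1)/\langle xx'-x'x-\omega(x,x')\rangle.
\]

\begin{thm}\label{th:osp}
For $\Gg=OSp(1|2n)$, the Hopf algebra $O$ is cosemisimple, and the following statements hold.
\begin{enumerate}[(i)]
\item The category of partial $O$-comodules is the product of $\mathcal M^O$ and the category of all $U(\mathfrak{osp}(1|2n))$-bimodules on which the adjoint action of $\mathfrak{sp}(2n)$ is locally finite. It is not semisimple.
\item The Weyl algebra $\mathbb A_n$ is a symmetric partial $O$-comodule algebra which is simple as a partial comodule. In particular, it has no nonzero finite dimensional partial subcomodule.
\end{enumerate}
\end{thm}

\begin{proof}
Finite dimensional supermodules over $\mathfrak{osp}(1|2n)$ are completely reducible \cite{DH}, so $O$ is cosemisimple.

\underline{(i)}. The description follows from Theorem~\ref{th:comod}, because $\beta$ is bijective and $Sp(2n)$ is semisimple and simply connected. The counit $U(\g)\to k$ is an epimorphism in $\HC(\Gg)$. A splitting would give a nonzero $t\in U(\g)$ with $\g_0t=0$. This is impossible, since $U(\g)$ is free over the domain $U(\g_0)$.

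\underline{(ii)}. In $\mathbb A_n$, the commutator of $xx'+x'x$ with $x''$ is the right hand side of \eqref{eq:osp}. Hence $\mathbb A_n$ is a quotient algebra of $U(\widehat\g)=U(\g)$, and so it is a Harish-Chandra bimodule. Its partial subcomodules are its two-sided ideals, and $\mathbb A_n$ is a simple algebra of infinite dimension.

By Proposition~\ref{pr:algebra}, $N(\mathbb A_n)=\mathbb A_n\times\mathbb A_n$ is an $H$-module algebra. It is integrable, hence an $O$-comodule algebra. Our partial coaction is the one induced on the unital ideal $\mathbb A_n\times0$. It therefore makes $\mathbb A_n$ a symmetric partial comodule algebra \cite{AB,BV}.
\end{proof}

\begin{remark}
The example can be checked by hand. On $\mathbb A_n\times\mathbb A_n$, the action of $u$ and of $x\in\g_1$ is
\[
u\tr(a,b)=(b,a),\qquad x\tr(a,b)=(xa-bx,\ ax-xb).
\]
As a module, this is the sum of the adjoint action and the twisted adjoint action used by Gorelik \cite{Gor} in her study of the ghost centre.
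\end{remark}

\section{Conclusions and outlook}\label{se:conclusions}

The partial representations of the Hopf algebras considered here are governed by subsets of the group of group-likes and by equivariant bimodules. The table lists the totally partial modules in the main examples, and the corresponding comodules in the last row.

\begin{center}
\begin{tabular}{c|c}
Hopf algebra & totally partial (co)modules\\ \hline
$kG$ & vector spaces\\
Taft algebra of dimension $n^2$ & $k[x]$-bimodules, central over $k[x^n]$\\
$U_q(\g)$ & $B_q$-bimodules\\
$u_q(\g)$ & $B_q$-bimodules, central over $Z_q$\\
$U(\g)\#k\langle u\rangle$ with $\widehat\g=\g$ & $U(\g)$-bimodules\\
bosonization of $\mathcal O(\Gg)$ & Harish-Chandra bimodules
\end{tabular}
\end{center}

Several questions are not settled here. For a proper nontrivial subgroup $L$, Theorem~\ref{th:structure} presents $\Lambda_L$ by generators and relations, but we have identified these algebras in familiar terms only for Lie superalgebras. It would be interesting to do so for $u_q(\g)$ in higher rank. Our proof of Theorem~\ref{th:finite} uses a quotient of rank one and does not cover nonabelian groups. Finally, Theorem~\ref{th:osp} raises the problem of deciding which infinite dimensional cosemisimple Hopf algebras are regular.

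\end{document}
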